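\documentclass[10pt]{amsart}
\usepackage{mathrsfs,amssymb,amsmath}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\Ap}{\mathcal{A}^p}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EExt}{\mathscr{E}xt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short construction of the moduli of PT-semistable objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
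We give a short proof of Lo's theorem that the PT-semistable objects of a fixed
Chern character on a smooth projective three-fold form a universally closed Artin
stack of finite type, and a proper algebraic space if all of them are stable.
Semistable reduction is obtained by lifting one idempotent to one finite
thickening of the central fibre. Openness follows by induction on the Chern
character.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the main theorem of Lo's work \cite{Lo1,Lo2} on
PT-semistable objects, the higher-rank versions of the stable pairs of \cite{PT}.
No result of \cite{Lo1,Lo2} is used. The statement is as follows, where $k$ is an
algebraically closed field of characteristic $0$.

\begin{theorem}\label{main}
Fix a smooth projective three-fold $X$ over $k$, a PT-stability condition on $X$,
and an arbitrary Chern character $v$.
\begin{enumerate}
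\item The PT-semistable objects of class $v$ form an open substack $\MM(v)$ of
Lieblich's Artin stack of universally gluable complexes. It is of finite type and
universally closed over $k$.
\item If no object of class $v$ on $X$ is strictly semistable, the PT-semistable
objects of class $v$ form an open subspace of Inaba's algebraic space of simple
complexes. This subspace is proper over $k$. In particular, it is of finite type
and satisfies the valuative criterion for properness for every discrete valuation
ring.
\end{enumerate}
\end{theorem}

The main difficulty is to show that Langton's elementary modifications over a
discrete valuation ring $(R,\pi)$ terminate. The proof rests on two observations.

The first is that in an endless chain of modifications
$E^0\supset E^1\supset\cdots$, suitably indexed, the complex $E^n$ \emph{splits}
modulo $\pi^n$, and one summand deforms the destabilising subobject. A summand of
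a flat family is flat, so there is no flatness to prove. On the other hand,
semistability of the generic fibre shows that a fixed power of $\pi$ kills every
map from such a deformation to $E^0$. One large value of $n$ then gives a
contradiction.

The second is that a maximal destabilising subobject is smaller than the object it
destabilises. By induction its moduli stack is universally closed, so the unstable
locus is a finite union of images of closed sets under closed maps.

The argument treats all Chern characters, including those of rank zero, together.
Besides general facts on sheaves, complexes and stacks, it uses only the existence
of Harder--Narasimhan (HN) filtrations, the spaces of Lieblich and Inaba named in
the statement, and boundedness for \emph{sheaves} (Theorem~\ref{sheaves}).
Langton's theorem for sheaves is not assumed.

\subsection{Related Work}

Elementary modifications, and the monotonicity argument in
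Proposition~\ref{chain}, are due to Langton \cite{Langton}; see also
\cite[Appendix 2.B]{HL}. They were carried over to complexes in \cite{AP,AB}.
PT-stability was defined by Bayer \cite{Bayer}, and Toda \cite{Toda} studied moduli
for the closely related limit stability.

The closest work is Lo's. In \cite{Lo1} he proves boundedness and extends objects
of the heart over $R$. Our Proposition~\ref{bounded}(a) and Lemma~\ref{model} are
versions of these results. In \cite{Lo2} he shows that an endless chain of
modifications has split central fibres, as in our Proposition~\ref{chain}. He then
constructs quotients over all the rings $R/\pi^n$, proves that they are flat using
t-structures on the thickenings and Postnikov systems, assembles them into an
inverse system, and algebraises it over the completion of $R$.
Proposition~\ref{split} and the proof of Theorem~\ref{reduction} replace all of
these steps. Lo also deduces openness from semistable reduction, by extending
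destabilising objects along curves in the manner of \cite{Toda}. Our induction is
a global form of that idea which needs no parameter space of subobjects. We know
of no other proof of Theorem~\ref{main}; the recent work of Pavel and Tajakka
\cite{PaT} on projectivity builds on Lo's.

There are now general semistable reduction theorems, based on Quot spaces for
hearts \cite[Theorem 16.1]{BLMNPS} or on $\Theta$-stratifications
\cite[Section 6]{AHLH}. We use neither. However, the principle that a generically
semistable family can remain unstable only to finite order underlies the argument
in \cite{AHLH}, where pairs of maps with product $\pi$ also play a central role.

\subsection{Notation}

The letter $L$ denotes an algebraically closed extension of $k$. Pullbacks of
complexes are derived, and are indicated by subscripts. A \emph{family} over a
$k$-scheme $S$ is a perfect complex on $X\times S$. The \emph{class} of a complex
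is its numerical Chern character, which is locally constant in families. The
families whose geometric fibres have no negative self-extensions form a
quasi-separated Artin stack $\DD$, locally of finite type over $k$
(\cite[Theorem 4.2.1]{Lieblich}, \cite[Tag 0DPW]{Stacks}). Objects of a given kind
\emph{form an open substack} if there is an open substack of $\DD$ whose
$L$-points, for every $L$, are exactly those objects.

A set of complexes, over possibly varying fields $L$, is \emph{bounded} if its
members are geometric fibres of one family over a $k$-scheme of finite type.
Cohomology sheaves of members of a bounded set are bounded, by generic flatness.
So are extensions of members of two bounded sets: stratify so that the groups
$\Ext^1$ form a vector bundle, and take the universal extension.

\subsection{Stability Conditions}

Let $\Coh_{\le1}$ consist of the sheaves of dimension at most $1$, and
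$\Coh_{\ge2}$ of the sheaves with no nonzero subsheaf in $\Coh_{\le1}$. The heart
of a PT-stability condition on $X_L$ is
$\Ap=\langle\Coh_{\le1},\Coh_{\ge2}[1]\rangle$, and its central charge is
\[
Z(E)(m)=\sum_{i=0}^3\rho_i\,a_i(E)\,m^i,\qquad a_i(E)=\int_XH^i\ch(E)\,U .
\]
Here $H$ is a real ample class and $U=1+U_1+U_2+U_3$ with
$U_i\in A^i(X)_{\mathbb R}$. The $\rho_i$ are nonzero complex numbers whose phases
satisfy
\[
1\ge\phi(-\rho_2)>\phi(\rho_0)>\phi(-\rho_3)>\phi(\rho_1)>0 .
\]
For $0\ne E\in\Ap$, let $\phi(E)$ be the germ at $m=\infty$ of the phase of
$Z(E)(m)$. We compare germs for $m\gg0$, writing $\prec$ and $\preceq$. The object
$E$ is \emph{semistable} (resp.\ \emph{stable}) if $\phi(B)\preceq\phi(E)$ (resp.\
$\prec$) for all $0\neq B\subsetneq E$ in $\Ap$, and \emph{unstable} if it is not
semistable. HN filtrations exist by \cite[Theorem 3.2.2]{Bayer}. The first HN
factor of $E$ is its \emph{maximal destabilising subobject}. It has the largest
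phase among the subobjects of $E$, and equals $E$ when $E$ is semistable.

Let $0\neq E\in\Ap$ have support of dimension $d$. Fix an integral ample class
$h$. The \emph{multiplicity} of $E$ is the positive integer
$|h^d\ch_{3-d}(E)|$, and the \emph{size} of $E$ is the pair (dimension,
multiplicity). Sizes depend only on the class, and we well-order them
lexicographically. The sign of $h^d\ch_{3-d}(E)$ depends only on $d$. Hence, in a
short exact sequence in $\Ap$, the dimension of the middle term is the larger of
the outer dimensions, and multiplicities in that dimension add.

For $d\ge1$ put $\mu(E)=a_{d-1}(E)/a_d(E)$, and use the same formula for
$d$-dimensional sheaves. Then
\[
Z(E)(m)=\rho_d\,a_d(E)\,m^d\Bigl(1+\frac{\rho_{d-1}}{\rho_d}\,\frac{\mu(E)}{m}
+O(m^{-2})\Bigr),\qquad \operatorname{Im}\frac{\rho_{d-1}}{\rho_d}>0 .
\]
We need only two properties of the phase.
\begin{itemize}
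\item[(P1)] Phases strictly decrease as the dimension runs through $2,0,3,1$. All
$0$-dimensional objects have the same phase.
\item[(P2)] For objects of the same positive dimension, $\phi(E)\preceq\phi(E')$
implies $\mu(E)\le\mu(E')$.
\end{itemize}

\section{Purity and Boundedness}

\subsection{Pure Objects}

We count the zero sheaf as pure of every dimension.

\begin{definition}
For $d\le2$, let $\PP_d\subset\Ap$ consist of the pure $d$-dimensional sheaves,
placed in degree $0$ if $d\le1$ and in degree $-1$ if $d=2$. Let
$\PP_3\subset\Ap$ consist of the objects with $H^{-1}$ torsion-free and $H^0$ of
finite length.
\end{definition}

For $E\in\PP_d$ we write $F_E$ for the pure $d$-dimensional sheaf in this
definition. We put $Q_E=H^0(E)$ if $d=3$, and $Q_E=0$ otherwise. Each $\PP_d$ is
closed under extensions, and $\PP_0\subset\PP_3$. Membership of $\PP_d$ can be
tested after a field extension. If $\dim E=d\ge1$, then $\mu(E)=\mu(F_E)$. As
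usual, $\mu_{\max}(F)$ is the supremum of the slopes of the nonzero subsheaves of
a pure sheaf $F$.

\begin{lemma}\label{pure}
Let $E\in\Ap(X_L)$ have dimension $d$ and maximal destabilising subobject $B$.
\begin{itemize}
\item[(a)] If $E$ is semistable, then $E\in\PP_d$.
\item[(b)] If $E\in\PP_d$, then $B,E/B\in\PP_d$. If moreover $E$ is unstable, then
$B$ has smaller size than $E$.
\item[(c)] If $E\in\PP_d$ and $\dim B=d\ge1$, then $\mu_{\max}(F_E)\le\mu(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply (P1). For $d=1$, it excludes $0$-dimensional subsheaves. For $d=2$, it
forces the quotient $H^0(E)$ to vanish. For $d=3$, it shows that this quotient is
not $1$-dimensional, and that the subobject $T[1]$ vanishes, where $T$ is the
torsion of $H^{-1}(E)$.

(b) An object of $\PP_1$ has no $0$-dimensional subobject. An object of $\PP_2$
has no nonzero quotient of dimension at most $1$. An object of $\PP_3$ has no
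$2$-dimensional subobject and no $1$-dimensional quotient. Apply this to the first
and last HN factors of $E$. By (P1), every HN factor has dimension $d$, except
that the first may have dimension $0$ when $d=3$. Both claims follow, using (a).

(c) A nonzero saturated subsheaf $F'\subset F_E$ gives a $d$-dimensional subobject
$F'$ or $F'[1]$ of $E$. So $\mu(F')\le\mu(B)$ by (P2). Saturating a subsheaf does
not lower its slope.
\end{proof}

\begin{lemma}\label{pureopen}
The objects of $\PP_d$ form an open substack.
\end{lemma}

\begin{proof}
Let $E\in D^b(X_L)$ and $c=3-d$. Put $C=E$ if $d\le1$ and $C=E[-1]$ if $d\ge2$,
and consider the closed sets
$W_j=\{x: H^{-j}(C\otimes^{\mathbf L}k(x))\ne0\}$. We claim that $E\in\PP_d$ if
and only if
\begin{itemize}
\item[(i)] $W_j=\emptyset$ for $j<0$, except that $W_{-1}$ may be finite when
$d=3$; and
\item[(ii)] $\codim W_j\ge c$ for $0\le j\le c$, and $\codim W_j>j$ for $j>c$.
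\end{itemize}
In a family, the $W_j$ are the fibres of closed subsets of $X\times S$. So the
claim and semicontinuity of fibre dimension prove the lemma.

At a point of codimension $e$ in its support, a pure sheaf of codimension $c$ has
projective dimension $c$ if $e=c$, and less than $e$ otherwise. The term $Q_E[-1]$
contributes only finite sets, and only for $-1\le j\le2$. So the conditions are
necessary.

Conversely, (i) and Nakayama's lemma show that the cohomology of $C$ in positive
degrees is as required. Suppose that the lowest nonzero cohomology sheaf $H^i(C)$
has $i\le0$. Let $x$ be an associated point of it, of codimension $e$.
Self-duality of the Koszul complex gives
\[
H^{i-e}(C\otimes^{\mathbf L}k(x))\cong\Ext^i_{\OO_{X_L,x}}(k(x),C_x)
=\Hom(k(x),H^i(C)_x)\ne0 .
\]
Thus $x\in W_j$ for $j=e-i\ge e$. By (ii), $j\le c\le e$. Hence $i=0$ and $e=c$.
\end{proof}

\subsection{Boundedness}

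We take the following from the theory of sheaves.

\begin{theorem}[Boundedness for sheaves]\label{sheaves}
Let $1\le d\le3$ and $\mu_0\in\mathbb R$.
\begin{itemize}
\item[(a)] The pure $d$-dimensional sheaves of a fixed class with
$\mu_{\max}\le\mu_0$ are bounded.
\item[(b)] Given a bounded set of $d$-dimensional sheaves, their pure
$d$-dimensional quotients with $\mu\le\mu_0$ are bounded.
\end{itemize}
\end{theorem}

The class $U$ is irrelevant here. Indeed, $bH\pm U_1$ is ample for $b\gg0$, so
changing $U$ changes $\mu$ by a uniformly bounded amount. For a polarisation $H$,
(a) is therefore the theorem of Maruyama and Simpson \cite[Theorem 3.3.7]{HL}, and
(b) is Grothendieck's lemma \cite[Lemma 1.7.9]{HL}. Irrational $H$ is covered in
the appendix. Every sheaf is defined over a finitely generated extension of $k$,
so it is enough to apply these results over one field $L$ of infinite
transcendence degree.

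\begin{pro}\label{bounded}
Let $v$ be a class of dimension $d$.
\begin{itemize}
\item[(a)] The objects $E\in\PP_d$ of class $v$ with $\mu_{\max}(F_E)\le\mu_0$ are
bounded. (For $d=0$, omit the slope condition.)
\item[(b)] Let $E$ range over a bounded set of objects of class $v$ in $\PP_d$.
The nonzero subobjects $B\subset E$ with $B,E/B\in\PP_d$ and
$\phi(B)\succeq\phi(E)$ have only finitely many classes.
\end{itemize}
\end{pro}

\begin{proof}
The case $d=0$ is clear, since a sheaf of length $n$ is a quotient of
$\OO^{\oplus n}$. Assume $d\ge1$.

For a torsion-free sheaf $F'$, the number $\ell(F')=\length\EExt^2(F',\OO)$ is
finite, and it is bounded on bounded sets. If $F'$ has finite colength in a
torsion-free sheaf $F$, then $\EExt^3(F,\OO)=0$, so $\EExt^2(F',\OO)$ surjects
onto $\EExt^3(F/F',\OO)$. Thus
\begin{equation}\label{colength}
\length(F/F')\le\ell(F').
\end{equation}

(a) For $d\le2$ this is Theorem~\ref{sheaves}(a). For $d=3$, choose
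$F'\subset F_E$ of colength $n=\length Q_E$. Then $F'$ has class $-v$ and
$\mu_{\max}(F')\le\mu_0$, so the sheaves $F'$ are bounded. By \eqref{colength},
$n$ is bounded. Finally, $E$ is an iterated extension of $F'[1]$, $(F_E/F')[1]$
and $Q_E$.

(b) With $G=E/B$, we have an exact sequence of sheaves
\[
0\to F_B\to F_E\to F_G\to Q_B\to Q_E .
\]
So $F'=F_E/F_B$ is pure. If $F_B\ne0$, then $\mu(F_B)\ge\mu(E)$ by (P2). In every
case, therefore, $F'=0$ or $\mu(F')\le\mu(E)$. By Theorem~\ref{sheaves}(b) the
sheaves $F'$ are bounded, so the $F_B$ have finitely many classes. When $d=3$,
\eqref{colength} also gives $\length Q_B\le\ell(F')+\length Q_E$.
\end{proof}

\subsection{Morphisms in Families}

The next lemma is a standard form of cohomology and base change.

\begin{lemma}\label{hom}
Let $A$ be a Noetherian $k$-algebra, and let $B,E$ be families over $A$ with
geometric fibres in $\Ap$. There is a map $\partial:V^0\to V^1$ of finite
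projective $A$-modules such that
$\Hom(B_{A'},E_{A'})=\ker(\partial\otimes_AA')$, naturally in the $A$-algebra
$A'$. In particular, the set of $s\in\Spec A$ with $\Hom(B_s,E_s)\ne0$ is closed.
\end{lemma}

\begin{proof}
The complex $\mathbf R\Gamma(X_A,B^\vee\otimes^{\mathbf L}E)$ is perfect over $A$
and commutes with base change. Its fibres have no cohomology in negative degrees,
because $\Ap$ is a heart. It is therefore represented by a complex
$V^0\to V^1\to\cdots$ of finite projective modules.
\end{proof}

\section{Semistable Reduction}

Langton's method improves a family over a discrete valuation ring by passing to
the kernel of the map onto the destabilising quotient of its central fibre. We set
this up for complexes, and then show that the process stops.

Throughout this section, $R$ is a discrete valuation ring over $k$ with
uniformiser $\pi$, fraction field $K$ and algebraically closed residue field
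$\kappa$. We write $R_n=R/\pi^n$ and $\iota:X_\kappa\hookrightarrow X_R$. We fix
$E_K\in D^b(X_K)$ such that $E_{\overline K}$ is semistable, of class $v$ and
dimension $d$. As $X_R$ is regular, every object of $D^b(X_R)$ is perfect.

\subsection{Elementary Modifications}

The coherent sheaves on $X_R$ whose two fibres have dimension at most $1$ form a
torsion class. Let $\Ap_R\subset D^b(X_R)$ be the tilted heart, defined in the
same way as $\Ap$. The functor $\iota_*$ respects both halves of the torsion
pairs, so it is t-exact. It kills no nonzero object. Hence membership of $\Ap$,
and exactness in $\Ap$, can be checked after applying $\iota_*$.

\begin{definition}
A \emph{model} is an object $E\in\Ap_R$ with generic fibre isomorphic to $E_K$ and
with $E_\kappa\in\PP_d$.
\end{definition}

For $E\in\Ap_R$, the triangle $E\xrightarrow{\pi}E\to\iota_*E_\kappa$ shows that
$E_\kappa\in\Ap$ if and only if $\pi$ is injective on $E$. In that case
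$\iota_*E_\kappa=E/\pi E$, naturally in $E$.

\begin{lemma}\label{model}
A model exists.
\end{lemma}

\begin{proof}
By Lemma~\ref{pure}(a), $E_K\in\PP_d$. We first extend $F=F_{E_K}$ to an $R$-flat
sheaf $F_R$ with pure central fibre. Write $(-)^D=\EExt^{3-d}(-,\OO)$. Over a
field, the dual $N^D$ of a $d$-dimensional sheaf $N$ is pure, and a pure sheaf
embeds in its double dual \cite[Proposition 1.1.10]{HL}. Let $N$ be any $R$-flat
coherent extension of $F^D$. Since $\EExt^i(N_\kappa,\OO)=0$ for $i<3-d$, the
sequence
\[
0\to N^D\xrightarrow{\pi}N^D\to\iota_*\bigl((N_\kappa)^D\bigr)
\]
is exact. So $N^D$ is flat, with pure central fibre and with generic fibre
$F^{DD}\supset F$. Put $F_R=F\cap N^D$. The quotient $N^D/F_R$ is flat, so the
central fibre of $F_R$ embeds in that of $N^D$ and is pure.

If $d\le1$, then $F_R$ is a model. If $d\ge2$, every nonzero subsheaf of $F_R$ has
$d$-dimensional generic fibre, so $F_R[1]\in\Ap_R$. This is a model when $d=2$.
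When $d=3$, let $Q_R$ be a flat extension of $Q=Q_{E_K}$. The object $E_K$ is
given by an element of $\Ext^2(Q,F)=\Ext^2(Q_R,F_R)\otimes_RK$. Multiplying this
element by a power of $\pi$ does not change $E_K$ up to isomorphism, so we may
assume that it comes from $\Ext^2(Q_R,F_R)$. The resulting extension of $Q_R$ by
$F_R[1]$ is a model.
\end{proof}

\begin{lemma}[Elementary modification]\label{modify}
Let $E$ be a model, and $B$ the maximal destabilising subobject of $E_\kappa$.
There are a model $E'$ and maps $u:E'\to E$ and $t:E\to E'$ with $ut=\pi$,
$tu=\pi$ and
\[
\im u_\kappa=\ker t_\kappa=B,\qquad \ker u_\kappa=\im t_\kappa\cong E_\kappa/B .
\]
\end{lemma}

\begin{proof}
Let $E'\subset E$ be the preimage in $\Ap_R$ of $\iota_*B\subset E/\pi E$. Let $u$
be the inclusion, and let $t$ be multiplication by $\pi$. Then $u_K$ is an
isomorphism. Also $\pi$ is injective on $E'$, so $E'_\kappa\in\Ap$. Under
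$\iota_*$, both $\im u_\kappa$ and $\ker t_\kappa$ become $E'/\pi E$, while
$\ker u_\kappa$ and $\im t_\kappa$ become $\pi E/\pi E'$. This gives the displayed
formulas. In particular, $E'_\kappa$ is an extension of $B$ by $E_\kappa/B$, so it
lies in $\PP_d$ by Lemma~\ref{pure}(b).
\end{proof}

\begin{pro}\label{chain}
Suppose that every model has unstable central fibre. Then there are models $E^i$
for $i\ge0$, maps $u:E^{i+1}\to E^i$ and $t:E^i\to E^{i+1}$ with $ut=\pi$ and
$tu=\pi$, and decompositions $E^i_\kappa=B^i\oplus C^i$, such that:
\begin{itemize}
\item $B^i$ is the maximal destabilising subobject of $E^i_\kappa$;
\item $u_\kappa$ maps $B^{i+1}$ isomorphically onto $B^i$ and kills $C^{i+1}$;
\item $t_\kappa$ maps $C^i$ isomorphically onto $C^{i+1}$ and kills $B^i$.
\end{itemize}
\end{pro}

\begin{proof}
Start with any model and iterate Lemma~\ref{modify}. This defines $E^i$, $B^i$,
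$u$ and $t$. The image of $u_\kappa:B^{i+1}\to B^i$, if nonzero, has phase at most
$\phi(B^i)$. Its kernel embeds in $E^i_\kappa/B^i$ and so, if nonzero, has phase
less than $\phi(B^i)$. Hence $\phi(B^{i+1})\preceq\phi(B^i)$, and equality forces
$B^{i+1}\to B^i$ to be injective.

We claim that $\phi(B^i)$ is eventually constant. This is clear if every $B^i$ is
$0$-dimensional. Otherwise some $B^j$ has dimension $d\ge1$, and by (P1) so does
$B^i$ for all $i\ge j$. For these $i$, Lemma~\ref{pure}(c) and (P2) give
$\mu_{\max}(F_{E^i_\kappa})\le\mu(B^j)$. By Proposition~\ref{bounded}, the
$E^i_\kappa$ are bounded and the $B^i$ have finitely many classes. This proves the
claim.

Once the phase is constant, the maps $B^{i+1}\to B^i$ are injective. A nonzero
cokernel has the same phase as $B^i$, hence the same dimension, and so makes the
multiplicity drop. Thus these maps are eventually isomorphisms.

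For large $i$, the surjection $u_\kappa:E^i_\kappa\to B^{i-1}$ therefore restricts
to an isomorphism on $B^i$, and its kernel $C^i$ is a complement to $B^i$. The map
$t_\kappa:E^i_\kappa\to E^{i+1}_\kappa$ has kernel $B^i$ and image $C^{i+1}$. It
remains to discard finitely many terms and renumber.
\end{proof}

\subsection{Splitting Modulo $\pi^n$}

The next proposition is the key step. In the language of lattices, $E^n$ is the
sum of $E^{2n}$ and $\pi^nE^0$, and the sum becomes direct modulo $\pi^n$.

\begin{pro}\label{split}
Take a chain as in Proposition~\ref{chain}. For each $n\ge1$ there are a family
$\widetilde B$ over $R_n$ and a map $f:\widetilde B\to E^0_{R_n}$ whose central
fibre is isomorphic to the inclusion $B^0\hookrightarrow E^0_\kappa$.
\end{pro}

\begin{proof}
Consider the maps
\begin{equation}\label{triangle}
E^n\xrightarrow{\ \alpha=(t^n,\,-u^n)\ }E^{2n}\oplus E^0
\xrightarrow{\ \beta=(u^n,\,t^n)\ }E^n .
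\end{equation}
We have $\beta\alpha=\pi^n-\pi^n=0$. On the central fibre, $\alpha$ maps
$C^n\oplus B^n$ isomorphically onto $C^{2n}\oplus B^0$. The map $\beta$ kills this
summand, and maps its complement $B^{2n}\oplus C^0$ isomorphically onto
$B^n\oplus C^n$. So \eqref{triangle} restricts to a split exact sequence on
$X_\kappa$.

It follows that $\beta$ factors through a map
$\theta:\operatorname{cone}(\alpha)\to E^n$, and that $\theta_\kappa$ is an
isomorphism. A nonzero object of $D^b(X_R)$ has nonzero central fibre, because the
support of its top cohomology sheaf meets $X_\kappa$. Hence $\theta$ is an
isomorphism, and \eqref{triangle} is part of an exact triangle.

Pull this triangle back to $R_n$. There the map
$(u^n,0):E^{2n}\oplus E^0\to E^n$ satisfies $(u^n,0)\,\alpha=\pi^n=0$, so it
factors through $\beta$. We obtain $e\in\End(E^n_{R_n})$ with
\[
e\,u^n=u^n,\qquad e\,t^n=0 .
\]
These equations say that $e_\kappa$ is the projection of $B^n\oplus C^n$ onto
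$B^n$.

The subalgebra $R_n[e]\subset\End(E^n_{R_n})$ is commutative and Artinian, and
idempotents lift along surjections of such rings. So it contains an idempotent
with central fibre $e_\kappa$. Idempotents split in the derived category
\cite[Proposition 3.2]{BN}, and summands of perfect complexes are perfect. Thus
$E^n_{R_n}$ has a perfect summand $\widetilde B$ with central fibre $B^n$. Let $f$
be the restriction of $u^n:E^n_{R_n}\to E^0_{R_n}$ to $\widetilde B$.
\end{proof}

\subsection{Universal Closedness}

The hypothesis of the following theorem will be supplied by induction in
Section~\ref{moduli}.

\begin{theorem}[Semistable reduction]\label{reduction}
Assume that, for each class $w$ of smaller size than $v$, the semistable objects
of class $w$ form an open substack $\MM(w)$. Then $E_K$ has a model with
semistable central fibre.
\end{theorem}

\begin{proof}
Suppose not, and take a chain as in Proposition~\ref{chain}. The class $w$ of
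$B^0$ has larger phase than $v$, and has smaller size by Lemma~\ref{pure}(b).
Choose a smooth map $\Spec A_0\to\MM(w)$, with $A_0$ of finite type over $k$,
through which the $\kappa$-point $B^0$ factors. Let $\mathcal B$ be the
corresponding family, and put $A=A_0\otimes_kR$. Lemma~\ref{hom}, applied to
$\mathcal B_A$ and $E^0_A$, gives a map $\partial:V^0\to V^1$.

At each $\overline K$-point of the finite type $K$-algebra $A[1/\pi]$, the fibre
of $\mathcal B$ is semistable of class $w$. It therefore has no nonzero map to the
semistable object $E_{\overline K}$. So $\partial$ is injective on every closed
fibre over $A[1/\pi]$, and hence has a left inverse over $A[1/\pi]$. Clearing
denominators, we find $N\ge0$ and $\sigma:V^1\to V^0$ with
\[
\sigma\partial=\pi^N .
\]

Now take $\widetilde B$ and $f$ from Proposition~\ref{split}, with $n=N+1$. Since
$\MM(w)$ is open, $\widetilde B$ is an $R_n$-point of $\MM(w)$. By smoothness it
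lifts to $\Spec A_0$. This gives a map of $R$-algebras $A\to R_n$ with
$\mathcal B_{R_n}\cong\widetilde B$, under which $f$ becomes an element of
$\ker(\partial\otimes_AR_n)$. Therefore $\pi^Nf=\sigma\partial f=0$.

But $f_\kappa\ne0$. So $f$ is an element of the free $R/\pi^{N+1}$-module
$V^0\otimes_AR_n$ that is nonzero modulo $\pi$, and hence $\pi^Nf\ne0$. This is a
contradiction.
\end{proof}

\section{Openness and Separatedness}

\subsection{Openness}

\begin{pro}\label{open}
Assume that, for each class $w$ of smaller size than $v$, the semistable objects
of class $w$ form an open substack $\MM(w)$ that is universally closed over $k$.
Then the semistable objects of class $v$ form an open substack, and so do the
stable ones.
\end{pro}

\begin{proof}
Let $d$ be the dimension of $v$. By Lemmas~\ref{pure}(a) and~\ref{pureopen}, it
suffices to consider a family $E$ over a $k$-scheme $S$ of finite type whose
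fibres lie in $\PP_d$ and have class $v$.

Let $w$ be a class of smaller size than $v$. By Lemma~\ref{hom}, the locus
\[
\{(B,s):\Hom(B,E_s)\ne0\}\subset\MM(w)\times S
\]
is closed. So its image $S_w\subset S$ is closed. A nonempty closed subset of
$\MM(w)_L$ has an $L$-point. Hence an $L$-point $s$ lies in $S_w$ exactly when
$E_s$ receives a nonzero map from a semistable object of class $w$ on $X_L$.

The image of such a map has phase at least $\phi(w)$. It is a proper subobject of
$E_s$, as its size is at most that of $w$. So for $s$ in $S_w$, the object $E_s$
is unstable if $\phi(w)\succ\phi(v)$, and is not stable if
$\phi(w)\succeq\phi(v)$.

Conversely, if $E_s$ is unstable, let $B$ be its maximal destabilising subobject.
If $E_s$ is strictly semistable, let $B$ be a nonzero proper subobject of the same
phase, so that $B$ and $E_s/B$ are semistable of dimension $d$. In either case $B$
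is semistable, and Lemma~\ref{pure} shows that $B$ has smaller size than $v$ and
that $B,E_s/B\in\PP_d$. By Proposition~\ref{bounded}(b), the classes of all these
objects $B$ form a finite set $W$.

The non-stable locus is thus the union of the $S_w$ with $w\in W$. The unstable
locus is the union of those for which $\phi(w)\succ\phi(v)$. Both are closed.
\end{proof}

\subsection{Separatedness}

\begin{lemma}\label{separated}
Let $E$ be a family of stable objects of class $v$ over a scheme $S$ locally of
finite type over $k$. The pairs $(s,s')$ with isomorphic geometric fibres form a
closed subset of $S\times S$.
\end{lemma}

\begin{proof}
A nonzero map between stable objects of equal phase is an isomorphism. So this is
the locus where $\Hom(E_s,E_{s'})\ne0$, which is closed by Lemma~\ref{hom}.
\end{proof}

\section{The Moduli Spaces}\label{moduli}

We now prove Theorem~\ref{main}. We may assume that $v$ is the class of a nonzero
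object of $\Ap$, since otherwise the moduli problem is empty.

We prove part (1) by induction on the size of $v$. Suppose that it holds for all
classes of smaller size. By Proposition~\ref{open}, the semistable objects of
class $v$ form an open substack $\MM(v)\subset\DD$. They are bounded by
Lemma~\ref{pure}(a),(c) and Proposition~\ref{bounded}(a), so $\MM(v)$ is of finite
type. A stack of finite type over $k$ is universally closed if every $K$-point
extends to an $R$-point, for all complete discrete valuation rings $R$ over $k$
with algebraically closed residue field \cite[Th\'eor\`eme 7.10]{LMB}.
Theorem~\ref{reduction} verifies this condition, and the induction is complete.

For part (2), consider the functor of families whose geometric fibres $E$ satisfy
$\End(E)=L$ and $\Ext^{-1}(E,E)=0$, up to twisting by line bundles on the base. By
\cite[Theorem 0.2]{Inaba}, its \'etale sheafification is an algebraic space
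$\mathrm{Spl}$, locally of finite type over $k$, which is locally separated: its
diagonal is an immersion.

The strictly semistable locus of $\MM(v)$ is closed by Proposition~\ref{open}. By
hypothesis it has no $k$-point, so it is empty. Thus every geometric point of
$\MM(v)$ is stable, and in particular simple. By openness, these objects form an
open subspace $M(v)\subset\mathrm{Spl}$. The map $\MM(v)\to M(v)$ is surjective,
so $M(v)$ is of finite type and universally closed by part (1).

Apply Lemma~\ref{separated} to an \'etale cover of $M(v)$ that carries a family.
It shows that the diagonal of $M(v)$ has closed image, so this immersion is a
closed immersion. Therefore $M(v)$ is proper. A proper algebraic space satisfies
the valuative criterion, with existence and uniqueness and without extending the
fraction field, for every valuation ring \cite[Tag 0A40]{Stacks}. This proves
Theorem~\ref{main}. \qed

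\appendix
\section{Sheaves and Irrational Ample Classes}

Here we justify Theorem~\ref{sheaves} when $H$ is irrational. This is not needed
when $H$ is the class of an ample line bundle.

Part (b) for real ample classes is \cite[Lemma 3.5]{MPT}. For $d=1$, the
hypothesis of (a) bounds the Euler characteristics of all subsheaves from above,
which reduces us to the rational case. For $d=2$, part (a) is
\cite[Theorem 3.2]{PRT}. It is stated there with a lower bound on the slopes of
pure quotients, which is equivalent once the class is fixed.

For $d=3$ we reduce to a nearby rational class, by the usual combination of the
Hodge index theorem and Bogomolov's inequality (compare \cite[Section 6]{GRT}).
Let $F$ be as in (a), of rank $r$. For a sheaf $N$ of positive rank, put
$\xi(N)=c_1(N)/\rk N-c_1(F)/r$. There is a constant $b\ge0$, independent of $F$,
with $\xi(N)H^2\le b$ for all $0\ne N\subset F$.

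By the Hodge index theorem for real ample classes, the quadratic form
$c(\xi H^2)^2-\xi^2H$ on $N^1(X)_{\mathbb R}$ is positive definite for some $c>0$.
So there is a norm with $\|\xi\|^2\le c(\xi D^2)^2-\xi^2D$ for all $D$ near $H$.
Fix $\varepsilon>0$ with $cr^3\varepsilon^2<1$. Choose such a $D$ that is
rational and ample, and satisfies $|\xi(D^2-H^2)|\le\varepsilon\|\xi\|$ for all
$\xi$.

Let $N_1,N_2,\dots$ be the HN factors of $F$ for the slope defined by $D$. Put
$r_j=\rk N_j$, $\xi_j=\xi(N_j)$ and $M=\max_j\|\xi_j\|$. Then
$\xi_jD^2\le\xi_1D^2\le b+\varepsilon M$ and $\sum r_j\xi_j=0$, so
$|\xi_jD^2|\le r(b+\varepsilon M)$. Summing Bogomolov's inequalities
$2\ch_2(N_j)D\le c_1(N_j)^2D/r_j$ \cite[Theorem 7.3.1]{HL} gives
\[
-\sum r_j\xi_j^2D\le\delta:=\bigl(c_1(F)^2/r-2\ch_2(F)\bigr)D .
\]
Hence $M^2\le\sum r_j\|\xi_j\|^2\le cr^3(b+\varepsilon M)^2+\delta$, which bounds
$M$ independently of $F$. So the maximal slope of $F$ with respect to $D$ is
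bounded, and the rational case applies.

\end{document}
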